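\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\J}{\mathscr J}
\newcommand{\TT}{\mathcal T}
\newcommand{\sym}{\mathfrak S}
\newcommand{\ee}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\uu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\newcommand{\bT}{\mathbf T}
\newcommand{\MR}{\mathsf{MR}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\rad}{rad}
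\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ct}{ct}

\title[Idempotents for finite monoids]{Primitive Idempotents for Finite Monoids and\\ the Mantaci--Reutenauer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for a complete system of primitive orthogonal idempotents
in the algebra of any finite monoid over any field, starting from such systems for
its maximal subgroups. This extends the construction of Bastidas, Brauner and
Saliola for left regular bands of groups. We also parametrize all complete systems,
and show that in general no formula can have degree bounded in terms of the poset
of regular $\J$-classes. As applications, we write down complete systems for the
Mantaci--Reutenauer algebra of an arbitrary finite group and for the full
transformation monoid.
\end{abstract}

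\maketitle

\section{Introduction}

The subject of this paper is the algebra $kM$ of a finite monoid $M$ over a field
$k$. A \defn{complete system of primitive orthogonal idempotents} (\defn{CSoPOI})
is a family of pairwise orthogonal primitive idempotents with sum $1$. Such systems
exist for general reasons, and general algorithms compute them. Our problem is to
express one by a formula in the structure of $M$.

That structure consists of two parts:
\begin{enumerate}
\item the poset of \defn{$\J$-classes}, where $s$ and $t$ lie in the same class if
$MsM=MtM$, and $X\le Y$ means $MXM\supseteq MYM$;
\item for each \defn{regular} class $X$, meaning one that contains an idempotent
$x$, the maximal subgroup $G_x$ and the multiplication inside $X$.
\end{enumerate}
The class of $1$ is at the bottom of the poset, as in \cite{BBS}.

\subsection*{Idempotent theory for finite monoids}
Formulas were previously available for particular classes of monoids.
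\begin{enumerate}
\item \emph{Left regular bands.} Saliola \cite{Sal07} gave a recursion over the
support lattice. Aguiar and Mahajan \cite[Prop.~11.9]{AM} showed that it produces
every CSoPOI.
\item \emph{$\J$-trivial and $\mathscr R$-trivial monoids.} Recursive
constructions are given in \cite{DHST,BBBS,NRS}; see \cite{St26} for recent work
over $\mathbb Z$.
\item \emph{Inverse monoids.} M\"obius inversion reduces the problem to the
maximal subgroups \cite{St08}.
\item \emph{Left regular bands of groups} (\defn{LRBG}s). These satisfy
$s^\omega s=s$ and $sts^\omega=st$, where $s^\omega$ is the idempotent power of
$s$. Bastidas, Brauner and Saliola \cite[Theorem~1.1]{BBS} combined Saliola's
idempotents $\ee^\circ_X$ with CSoPOIs $\{E_i\}$ of the algebras $\C G_x$ into
the CSoPOI $\{\ee^\circ_XE_i\ee^\circ_X\}$. Steinberg
\cite[Theorem~2.10]{St24} proved this independently over any field.
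\end{enumerate}
The results in (4) are the closest to ours. Our main theorem removes the
hypothesis on the monoid.

Fix a regular class $X$, an idempotent $x\in X$, and a CSoPOI $\{E_i\}$ of $kG_x$.
Gaussian elimination selects a \emph{maximal pivot list} (Definition~\ref{def:pivot}).
It consists of triples $(l_p,F_p,r_p)$, with $l_p,r_p\in X$ and $F_p\in\{E_i\}$,
and determines an invertible matrix $P$ with entries in $kG_x$. Put
\begin{equation}\label{eq:u}
 \uu_{X,p}=\sum_q l_p\,(P^{-1})_{pq}\,r_q,\qquad \uu_X=\sum_p\uu_{X,p}.
\end{equation}
For LRBGs, bands and $\mathscr R$-trivial monoids, one can take the $\uu_{X,p}$
to be the $E_i$ themselves.

\begin{theorem}\label{thm:main}
Let $M$ be any finite monoid and $k$ any field. Let $N\ge1$ satisfy
$\rad(kM)^N=0$; for instance, $N=|M|$. Summing over chains of regular
$\J$-classes, set
\[
 \fa_{X,p}=\sum_{m\ge0}\ \sum_{X<X_1<\dots<X_m}(-1)^m\,
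 \uu_{X,p}\,\uu_{X_1}\cdots\uu_{X_m},
 \qquad \fs=\sum_{X,p}\fa_{X,p}^{\,N}.
\]
Then $\fs$ is a unit with inverse $\sum_{j<N}(1-\fs)^j$, and the elements
\[
 \ee_{X,p}=\fs^{-1}\fa_{X,p}^{\,N}
\]
form a CSoPOI of $kM$. Moreover, $\ee_{X,p}-\uu_{X,p}$ is supported on the classes
$Y>X$.
\end{theorem}

The group idempotents are a necessary input, since groups are monoids. The matrix
inversion in \eqref{eq:u} is also unavoidable (Remark~\ref{rem:inverse}).

We call $\uu_{X,p}$ the \emph{initial term} of $\ee_{X,p}$. The initial terms of
any CSoPOI form a \emph{local system} in each principal factor algebra of $M$
(Definition~\ref{def:local}). The next result describes all CSoPOIs, and shows how
far the formula can be simplified.

\begin{theorem}[Theorems \ref{thm:formula}, \ref{thm:all}, \ref{thm:right} and
Proposition \ref{prop:degree}]\leavevmode
\begin{enumerate}
\item Every choice of local systems occurs as the initial terms of a CSoPOI of
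$kM$. The CSoPOIs with those initial terms are parametrized by an explicit vector
space.
\item If every principal factor algebra has a right identity, then
$\ee_{X,p}=\fa_{X,p}$, and CSoPOIs are in bijection with choices of local systems.
\item The $\ee_{X,p}$ can be written as polynomials of degree less than $2Nh$ in
the $\uu_{X,p}$, where $h$ is the largest size of a chain of regular classes.
For $h=3$, degree at least $N/2$ can be necessary.
\end{enumerate}
\end{theorem}

Part (2) applies to LRBGs. There it accounts for the systems that, as observed in
\cite[\S4.4]{BBS}, the earlier construction misses. We prove these results for a
class of algebras filtered by a poset. In that setting, Theorem~\ref{thm:right}
gives an answer to Saliola's question \cite[\S5]{Sal08} of which conditions make his
recursion produce a CSoPOI.

\subsection*{Connections to the Mantaci--Reutenauer algebra and to transformations}
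A CSoPOI of the complex Mantaci--Reutenauer algebra $\MR_n[G]$ is given in
\cite[Theorem~1.2]{BBS} for abelian $G$. We remove this hypothesis too, and we
treat the monoid $\TT_n$ of all maps $[n]\to[n]$. Neither formula involves a matrix
inverse or the exponent $N$.

\begin{theorem}[Theorems \ref{thm:MR} and \ref{thm:Tn}]\leavevmode
\begin{enumerate}
\item For every finite group $G$, formula \eqref{eq:MR} gives a CSoPOI of
$\MR_n[G]$, indexed by tuples of semistandard tableaux.
\item Formula \eqref{eq:Tn} gives a CSoPOI of $\Q\TT_n$, indexed by pairs
consisting of a partition and a standard tableau.
\end{enumerate}
\end{theorem}

We know of no earlier closed formula for $\TT_n$, or for $\MR_n[G]$ with $G$
nonabelian. Related invariant algebras are studied by Commins and Steinberg
\cite{CS}, and by Benson and Lim \cite{BL}, who construct CSoPOIs of descent
algebras in every characteristic by successive lifting.

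\subsection*{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:background} introduces layered algebras and local systems.
\item Section~\ref{sec:layered} constructs and classifies the CSoPOIs of a layered
algebra.
\item Section~\ref{sec:monoid} obtains local systems from maximal subgroups, proves
Theorem~\ref{thm:main}, and bounds the degree.
\item Sections~\ref{sec:MR} and~\ref{sec:Tn} treat $\MR_n[G]$ and $\TT_n$.
\end{itemize}

\section{Background on Layered Algebras}\label{sec:background}

All algebras are finite dimensional over $k$. Except for the layers defined below,
they are unital. We write $\rad B$ for the largest nilpotent ideal of an algebra
$B$, so $B/\rad B$ is semisimple or zero, and we put $\ol A=A/\rad A$. An
idempotent $e\in A$ is primitive if and only if $eAe$ is local, if and only if its
image in $\ol A$ is primitive. Our reference for finite monoids is \cite{St16}.

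\subsection{Layers}

\begin{definition}
Let $\Lambda$ be a finite poset. A \defn{layered algebra} is an algebra $A$ with a
vector space decomposition $A=\bigoplus_{X\in\Lambda}A_X$ such that each
$A_{\ge X}=\bigoplus_{Y\ge X}A_Y$ is a two-sided ideal. The \defn{layer} at $X$ is
the space $A_X\cong A_{\ge X}/A_{>X}$ with the induced product, denoted by $\circ$.
\end{definition}

For each upper set $U\subseteq\Lambda$, the space $A_U=\bigoplus_{X\in U}A_X$ is an
ideal. We have $A_{\ge X}A_{\ge Y}\subseteq A_{\ge X}\cap A_{\ge Y}$, and this
intersection lies in $A_{>Y}$ unless $X\le Y$.

\begin{example}[Monoid algebras]
The algebra $kM$ is layered by the $\J$-classes, with $A_X=kX$. The layers are the
\emph{principal factor algebras}: a product that leaves $X$ is set to zero. If $X$
is not regular, then $kX\circ kX=0$.
\end{example}

\begin{example}[Invariant subalgebras]\label{ex:inv}
Let a finite group $W$ act on $M$ by automorphisms. Then $(kM)^W$ is layered by
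the $W$-orbits of $\J$-classes. An orbit is an antichain, so the layer at the orbit
of $X$ is isomorphic to $(kX,\circ)^{W_X}$, where $W_X$ is the stabilizer of $X$.
\end{example}

\subsection{Apexes and initial terms}
For monoid algebras the next two lemmas belong to the Clifford--Munn--Ponizovski\u{\i}
theory \cite[Chapter~5]{St16}.

\begin{lemma}
For each simple $A$-module $V$ there is a unique $X\in\Lambda$, the \defn{apex} of
$V$, such that $A_{\ge Y}V\neq0$ if and only if $Y\le X$.
\end{lemma}

\begin{proof}
The set $D=\{Y:A_{\ge Y}V\ne0\}$ is a nonempty lower set. If $Y,Y'\in D$, then
$V=A_{\ge Y}A_{\ge Y'}V$, so $D$ contains a common upper bound of $Y$ and $Y'$.
Hence $D$ has a largest element.
\end{proof}

Grouping the simple factors of $\ol A$ by apex gives $\ol A=\prod_X\ol A^X$. Let
$\pi_X\colon A\to\ol A^X$ be the projection. It kills $A_{\ge Y}$ unless $Y\le X$.

\begin{lemma}\label{lem:apex}\leavevmode
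\begin{enumerate}
\item The map $\pi_X$ induces an isomorphism $A_X/\rad A_X\cong\ol A^X$.
\item If $e\in A$ is a primitive idempotent, then $\pi_X(e)\ne0$ for exactly one
$X$, and $e\in A_{\ge X}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ideal $\pi_X(A_{\ge X})$ annihilates no simple $\ol A^X$-module, so it
equals $\ol A^X$. Since $\pi_X(A_{>X})=0$, we get a surjective homomorphism from the
layer onto $\ol A^X$. A simple module of $A/A_{>X}$ has apex $X$ or an apex
$Z\not\ge X$. The kernel of our homomorphism annihilates all these modules, so it is
nilpotent.

(2) The first claim holds because the image of $e$ in $\ol A$ is primitive. No
simple module of $A/A_{\ge X}$ has apex $X$. So the image of $e$ in $A/A_{\ge X}$
is an idempotent in the radical, and hence is zero.
\end{proof}

\begin{definition}\label{def:local}
In the situation of Lemma~\ref{lem:apex}(2), we call $X$ the \defn{apex} of $e$,
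and the component of $e$ in $A_X$ its \defn{initial term}.

A \defn{local system} at $X$ is a family of orthogonal idempotents of $(A_X,\circ)$
whose images form a CSoPOI of $A_X/\rad A_X\cong\ol A^X$. It is empty when the layer
is nilpotent.
\end{definition}

By Lemma~\ref{lem:apex}, the initial terms of a CSoPOI form a local system at each
$X$. For a family $(b_\alpha)$ indexed by $I=\bigsqcup_XI_X$, we write $X_\alpha=X$
when $\alpha\in I_X$, and
\[
 b_X=\sum_{\alpha\in I_X}b_\alpha,\qquad b_U=\sum_{X\in U}b_X,\qquad
 b_{>X}=\sum_{Y>X}b_Y.
\]

\section{Idempotents for Layered Algebras}\label{sec:layered}

Throughout this section $A$ is a layered algebra and $\rad(A)^N=0$.

\subsection{Simultaneous lifting}
Idempotents are usually lifted modulo the radical one at a time. The following
lemma lifts a whole system at once, with no choice of order. Its last step is the
dimension count familiar from Cochran's theorem.

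\begin{lemma}\label{lem:lift}
Suppose that the images of the elements $\fa_\alpha\in A$ form a complete system of
orthogonal idempotents of $\ol A$. Then $\fs=\sum_\alpha\fa_\alpha^N$ is a unit, and
the $\ee_\alpha=\fs^{-1}\fa_\alpha^N$ form a complete system of orthogonal
idempotents of $A$ with the same images.
\end{lemma}

\begin{proof}
We have $1-\fs\in\rad A$, so $\fs^{-1}=\sum_{j<N}(1-\fs)^j$ and $\ee_\alpha$ has the
same image as $\fa_\alpha$. Choose $\phi\in k[t]$ with $\phi\equiv0\pmod{t^N}$ and
$\phi\equiv1\pmod{(1-t)^N}$. Since $\fa_\alpha^N(1-\fa_\alpha)^N=0$, the element
$p_\alpha=\phi(\fa_\alpha)$ is idempotent and $A\fa_\alpha^N=Ap_\alpha$. It also has
the same image as $\fa_\alpha$ in $\ol A$.

The external direct sum $\bigoplus_\alpha Ap_\alpha$ is therefore a projective
module with top $\ol A$, so it is isomorphic to $A$. Thus
$\sum_\alpha\dim A\fa_\alpha^N=\dim A$. On the other hand, $1=\sum_\alpha\ee_\alpha$
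with $\ee_\alpha\in A\fa_\alpha^N$, so these left ideals span $A$. Their sum is
therefore direct. Comparing components in $\ee_\beta=\sum_\alpha\ee_\beta\ee_\alpha$
gives $\ee_\beta\ee_\alpha=\delta_{\alpha\beta}\ee_\beta$.
\end{proof}

\subsection{The construction}
Choose a local system at each $X$, indexed by $I_X$. Let $\uu_\alpha\in A_{\ge X}$
be any representatives of its members modulo $A_{>X}$, for instance the members
themselves. Following Saliola \cite{Sal07}, define by descending recursion
\begin{equation}\label{eq:rec}
 \fa_\alpha=\uu_\alpha(1-\fa_{>X})
 =\sum_{m\ge0}\ \sum_{X<X_1<\dots<X_m}(-1)^m\uu_\alpha\uu_{X_1}\cdots\uu_{X_m}
 \qquad(\alpha\in I_X).
\end{equation}

\begin{theorem}\label{thm:formula}
The images of the $\fa_\alpha$ form a CSoPOI of $\ol A$. The elements
\[
 \ee_\alpha=\Bigl(\sum_{\beta\in I}\fa_\beta^N\Bigr)^{-1}\fa_\alpha^N
\]
form a CSoPOI of $A$, whose initial terms are the chosen local systems.
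\end{theorem}

\begin{proof}
\textbf{Images modulo the radical.} We show by descending induction on $X$ that, for
$\alpha\in I_X$,
\[
 \pi_X(\fa_\alpha)=\pi_X(\uu_\alpha),\qquad \pi_Z(\fa_\alpha)=0\quad(Z\ne X).
\]
The first equality holds because $\fa_{>X}\in A_{>X}$. If $Z\not\ge X$, then
$\pi_Z(\uu_\alpha)=0$. If $Z>X$, then induction gives
$\pi_Z(\fa_{>X})=\pi_Z(\uu_Z)=1$. In both cases $\pi_Z(\fa_\alpha)=0$. This proves
the first assertion. Lemma~\ref{lem:lift} now shows that the $\ee_\alpha$ form a
CSoPOI, and that $\ee_\alpha$ has apex $X_\alpha$.

\smallskip
\noindent\textbf{Initial terms.} Fix $\beta\in I_Y$, and read all congruences modulo
$A_{>Y}$. We claim that $\fa_\alpha\uu_\beta\equiv\delta_{\alpha\beta}\uu_\beta$,
again by descending induction on $X=X_\alpha$.
\begin{itemize}
\item If $X\not\le Y$, the product lies in $A_{\ge X}\cap A_{\ge Y}\subseteq A_{>Y}$.
\item If $X=Y$, then $\fa_\alpha\equiv\uu_\alpha$, and the claim is the
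orthogonality of the local system.
\item If $X<Y$, then $\fa_{>X}\uu_\beta\equiv\uu_\beta$ by induction, so
$\fa_\alpha\uu_\beta\equiv0$.
\end{itemize}
It follows that $\fs\uu_\beta\equiv\uu_\beta$, where $\fs=\sum_\alpha\fa_\alpha^N$.
Since $\fa_\beta^N\equiv\uu_\beta$, we conclude that
$\ee_\beta\equiv\fs^{-1}\uu_\beta\equiv\uu_\beta$.
\end{proof}

The formula makes no further choices. Hence an automorphism of the layered algebra
that permutes the $\uu_\alpha$ permutes the $\ee_\alpha$ in the same way.

\subsection{All complete systems}

\begin{theorem}\label{thm:all}
With the notation of Theorem~\ref{thm:formula}, let
\[
 K=\bigoplus_{\alpha\ne\beta}\ee_\alpha\bigl(A_{>X_\alpha}\cap A_{>X_\beta}\bigr)\ee_\beta .
\]
The map $y\mapsto\bigl((1+y)\ee_\alpha(1+y)^{-1}\bigr)_{\alpha\in I}$ is a bijection
from $K$ to the set of CSoPOIs with the same initial terms as $(\ee_\alpha)$. As
the local systems vary, every CSoPOI of $A$ occurs exactly once.
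\end{theorem}

\begin{proof}
Each $\pi_Z$ kills $\ee_\alpha A_{>X_\alpha}$. So $K\subseteq\rad A$, and $1+K$
consists of units.

Call a unit $g$ \emph{normalized} if $\ee_\alpha g\ee_\alpha=\ee_\alpha$ for all
$\alpha$. We have $g\ee_\beta g^{-1}\equiv\ee_\beta$ modulo $A_{>X_\beta}$ if and
only if this ideal contains
\[
 g\ee_\beta-\ee_\beta g=\sum_{\alpha\ne\beta}(\ee_\alpha g\ee_\beta-\ee_\beta g\ee_\alpha).
\]
Multiplying on both sides by members of the system, we see that this happens
exactly when the ideal contains each $\ee_\alpha g\ee_\beta$ and
$\ee_\beta g\ee_\alpha$ with $\alpha\ne\beta$. Thus a normalized unit $g$ preserves
all initial terms if and only if $g\in1+K$.

It remains to show that a CSoPOI $(\ff_\alpha)$ with these initial terms is
conjugate to $(\ee_\alpha)$ by a unique normalized unit. The two systems agree in
$\ol A$. So $h=\sum\ff_\alpha\ee_\alpha$ and $d=\sum\ee_\alpha h\ee_\alpha$ lie in
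$1+\rad A$. Moreover, $h\ee_\alpha=\ff_\alpha h$, and $d$ commutes with each
$\ee_\alpha$. Hence $g=hd^{-1}$ is normalized and $g\ee_\alpha g^{-1}=\ff_\alpha$.
Any other such unit is $gd'$ with $d'$ commuting with each $\ee_\alpha$. Then
$\ee_\alpha=\ee_\alpha gd'\ee_\alpha=\ee_\alpha d'$ for all $\alpha$, so $d'=1$.
\end{proof}

\subsection{Layers with right identities}
We now ask when the recursion \eqref{eq:rec} needs no correction.

\begin{theorem}\label{thm:right}
Suppose that every layer of $A$ has a right identity. Then, for every choice of the
$\uu_\alpha$:
\begin{enumerate}
\item $A_U(1-\ee_U)=0$ for each upper set $U$;
\item $\ee_\alpha=\fa_\alpha$ for all $\alpha$;
\item $K=0$, so a CSoPOI is determined by its initial terms.
\end{enumerate}
Conversely, suppose that $A_U^2=A_U$ for each upper set $U$, as is the case for a
regular monoid. If the $\fa_\alpha$ are pairwise orthogonal for every choice of the
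$\uu_\alpha$, then every layer has a right identity.
\end{theorem}

\begin{proof}
Work first in a layer with right identity $\epsilon$, and let $u$ be the sum of a
local system. The element $\epsilon-\epsilon\circ u$ is idempotent and lies in the
radical, so it is zero. Hence $b\circ u=b\circ\epsilon\circ u=b$ for all $b$ in the
layer.

(1) Let $Y\in U$ and $b\in A_Y$. We have just seen that $b-b\ee_Y\in A_{>Y}$. So
$b(1-\ee_U)=(b-b\ee_Y)(1-\ee_U)$ vanishes by descending induction on $Y$.

(2) For $\alpha\in I_X$ we have $\ee_\alpha-\uu_\alpha\in A_{>X}$. By (1),
$\ee_\alpha=\ee_\alpha(1-\ee_{>X})=\uu_\alpha(1-\ee_{>X})$. This is the recursion
\eqref{eq:rec}.

(3) By (1), $A_{>X}\ee_\beta=A_{>X}\ee_{>X}\ee_\beta=0$ for $\beta\in I_X$.

For the converse, take any CSoPOI $(\ee_\alpha)$, an index $\alpha\in I_X$, and
$y\in\ee_{>X}A\ee_\alpha$. Choose $\uu_\alpha=\ee_\alpha+y$, and $\uu_\beta=\ee_\beta$
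for $\beta\neq\alpha$. Then $\fa_{>X}=\ee_{>X}$ and $\fa_\alpha=\ee_\alpha+y$, so
orthogonality forces $y=0$. Thus $\ee_{>X}A\ee_X=0$.

The image of $A_{>X}$ in $A/A\ee_{>X}A$ annihilates every simple module and equals
its own square, so it is zero. Therefore $A_{>X}=A\ee_{>X}A$, and $A_{>X}\ee_X=0$
for all $X$. Now let $b\in A_X$. If $Y<X$, then $b\ee_Y=0$. If $Y\not\le X$, then
$b\ee_Y\in A_{>X}$. Hence $b\equiv b\ee_X$ modulo $A_{>X}$, as required.
\end{proof}

Passing to the opposite algebra gives mirror images of these results, with left
identities and the recursion $\fa_\alpha=(1-\fa_{>X})\uu_\alpha$.

\section{Idempotents for Monoid Algebras}\label{sec:monoid}

\subsection{Local systems from maximal subgroups}
Let $A=kM$. Fix a regular class $X$, an idempotent $x\in X$, and a CSoPOI $\{E_i\}$
of $kG_x$. Put $L=Mx\cap X$ and $R=xM\cap X$. Standard properties of finite monoids
\cite[Chapter~1]{St16} give $xMx\cap X=G_x$ and $LG_xR\subseteq X$. In the algebra
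$B=A/A_{>X}$ we therefore have
\[
 Bx=kL,\qquad xB=kR,\qquad xBx=kG_x .
\]
The product in $B$ of $r\in R$ and $l\in L$ is $[rl]$, defined as $rl$ if
$rl\in G_x$ and as $0$ otherwise. These products are the entries of the classical
sandwich matrix of $X$.

\begin{definition}\label{def:pivot}
A \defn{pivot list} is a sequence of triples $(l_p,F_p,r_p)\in L\times\{E_i\}\times R$,
for $1\le p\le d$, such that the matrix
\[
 P=\bigl(F_p\,[r_pl_q]\,F_q\bigr)_{p,q}
\]
is invertible in the algebra of $d\times d$ matrices with $(p,q)$ entry in
$F_p\,kG_x\,F_q$. The identity of that algebra is
$\operatorname{diag}(F_1,\dots,F_d)$. A pivot list is \defn{maximal} if no triple
can be appended to it.
\end{definition}

\begin{prop}\label{prop:pivot}
A pivot list has length at most $|X|$, so appending triples to the empty list leads
to a maximal one. For a maximal list, the elements $\uu_{X,p}$ of \eqref{eq:u} form
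a local system at $X$.
\end{prop}

\begin{proof}
We compute in $B$. Put $v_p=\sum_q(P^{-1})_{pq}r_q$. Then $v_p\in F_pB$, and
\[
 v_p\,l_qF_q=(P^{-1}P)_{pq}=\delta_{pq}F_p,\qquad \uu_{X,p}=l_pF_p\,v_p .
\]
So the $\uu_{X,p}$ are orthogonal idempotents in $kX$, and
$\uu_{X,p}B\uu_{X,p}\cong F_pBF_p=F_p\,kG_x\,F_p$ is local. They are therefore
primitive in $B$, and $d\le|X|$. As they lie in $kX$, their images under $\pi_X$ are
primitive too.

We must show that $\pi_X(\uu_X)=1$ when the list is maximal. If a triple $(l,F,r)$
is appended, the Schur complement of $P$ in the enlarged matrix is
\begin{equation}\label{eq:schur}
 F[rl]F-\sum_{p,q}F[rl_p]\,(P^{-1})_{pq}\,[r_ql]F=F\,r\,(1-\uu_X)\,l\,F .
\end{equation}
The result is a pivot list exactly when this is a unit of the local algebra
$F\,kG_x\,F$.

Suppose that $1-\uu_X$ is nonzero on a simple module $V$ with apex $X$. The image of
$B$ in $\End_k(V)$ is a simple algebra, so the ideal $B(1-\uu_X)B$ maps onto it.
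Since $x$ generates $A_{\ge X}$, it is nonzero on $V$, and so is some
$F\in\{E_i\}$. The image of the ideal $FB(1-\uu_X)BF$ of $F\,kG_x\,F$ then contains
a nonzero idempotent, namely the image of $F$. So this ideal is not contained in the
radical. It is spanned by the elements \eqref{eq:schur}, so one of them is a unit,
and the list is not maximal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the local systems of Proposition~\ref{prop:pivot} at the regular classes and the
empty system at the others, and apply Theorem~\ref{thm:formula}. The expression for
$\fs^{-1}$ was obtained in Lemma~\ref{lem:lift}.
\end{proof}

\begin{example}[Rectangular monoids]
Suppose that each regular class is the direct product of a group and a rectangular
band. These are the \emph{rectangular monoids} of \cite{MS}; they include bands,
$\mathscr R$-trivial monoids and LRBGs. For the list $(x,E_i,x)_i$, the matrix $P$
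is the identity and $\uu_X=x$. Since $rxl=rl$, all the elements \eqref{eq:schur}
vanish. So this list is maximal and $\uu_{X,i}=E_i$. If the maximal subgroups are
trivial, Theorem~\ref{thm:main} with $N=|M|$ gives a single integer formula valid
over every field.
\end{example}

\begin{remark}\label{rem:inverse}
If the sandwich matrix of $X$ is invertible over $kG_x$, then the layer $kX$ has an
identity, whose coefficients are those of the inverse matrix \cite[Chapter~5]{St16}.
Every local system at $X$ sums to this identity. So the inverse of the sandwich
matrix can be read off from any CSoPOI of $kM$.
\end{remark}

\subsection{Left regular bands of groups}

\begin{cor}
Let $M$ be a monoid that is an LRBG, and fix an idempotent $x$ in each $\J$-class
$X$. The CSoPOIs of $kM$ are in bijection with the choices, for each $X$, of
\begin{enumerate}
\item an element $\uu_X\in kX$ with $x\uu_X=x$, and
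\item a CSoPOI $\{E_{X,i}\}$ of $kG_x$.
\end{enumerate}
The corresponding system is given by the recursion
$\ee_{X,i}=\uu_XE_{X,i}(1-\ee_{>X})$.
\end{cor}

\begin{proof}
Each class $X$ is the union of the groups $G_y$ whose identities $y$ have a given
support \cite[\S3]{BBS}. It is a subsemigroup with right identity $x$. So
$bc=b(xc)$ for $b,c\in kX$, and $c\mapsto xc$ is a homomorphism onto $kG_x$ whose
kernel has square zero.

It follows that the data (1) and (2) give a local system $(\uu_XE_{X,i})_i$.
Conversely, let $(u_i)$ be a local system with sum $u$. Then $(xu_i)$ is a CSoPOI of
$kG_x$, so $xu=x$, and $u_i=uu_i=u(xu_i)$. These constructions are mutually inverse.
Now apply Theorem~\ref{thm:right}.
\end{proof}

The idempotents $\ee^\circ_XE_i\ee^\circ_X$ of \cite{BBS} have initial terms
$\uu_XE_i$, where $\uu_X$ is the homogeneous section that defines $\ee_X^\circ$.
They are therefore exactly the systems in which each $\uu_X$ is a linear combination
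of idempotents of $M$.

\subsection{The degree of the formula}
Let $h$ be the largest size of a chain of regular classes. The $\fa_\alpha$ have
degree at most $h$ in the $\uu_\alpha$. Any product of $N$ elements of the form
$\fa_\alpha\fa_\beta-\delta_{\alpha\beta}\fa_\alpha$ is zero, so a word of length
$2N$ in the $\fa_\alpha$ is an integer combination of shorter words. Hence
$\ee_\alpha$ can be written as a polynomial of degree less than $2Nh$ in the
$\uu_\alpha$.

One might hope for a formula like \eqref{eq:rec}, whose degree depends only on the
poset of regular classes. No such formula exists, and linear growth in $N$ is
optimal.

For $m\ge3$, let $M_m$ be the $0$-Hecke monoid of the dihedral group of order $2m$.
It is generated by two idempotents $x,y$. Its elements are the alternating words of
length less than $m$, together with a zero $w_0$ that equals all longer words. The
$\J$-classes are singletons, and the regular ones are given by $1,x,y,w_0$. So $h=3$,
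and these four elements are the only possible initial terms. The radical is spanned
by the differences $w-w_0$ with $w$ of length at least $2$, so we may take $N=m-1$.

\begin{prop}\label{prop:degree}
Every CSoPOI of $kM_m$ involves a word $w\ne w_0$ of length at least $m/2$. So its
members cannot all be polynomials of degree less than $m/2$ in $1,x,y,w_0$.
\end{prop}

\begin{proof}
Suppose not. Add the two idempotents with initial terms $x$ and $y$, and delete the
$w_0$ term. This gives
\[
 f=x+y+(\text{a combination of words of length at least $2$ and less than $m/2$}).
\]
Only words of length less than $m$ occur in $f^2$. Hence $f$ is idempotent in
$k\langle x,y\rangle/(x^2-x,\,y^2-y)$, which has the alternating words as a basis.
Represent this algebra over $k[t]$ by
\[
 x\mapsto\begin{pmatrix}1&t\\0&0\end{pmatrix},\qquad
 y\mapsto\begin{pmatrix}0&0\\1&1\end{pmatrix}.
\]
The determinant of $f$ is an idempotent of $k[t]$, hence a constant. At $t=0$, the
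matrix of $f$ is lower triangular with both diagonal entries $1$. At $t=1$, both $x$
and $y$ kill $(1,-1)^{\mathsf T}$, so $f$ is singular. This is a contradiction.
\end{proof}

\section{The Mantaci--Reutenauer Algebra}\label{sec:MR}

In this section $k=\C$ and $G$ is any finite group. For a partition $\mu\vdash m$,
let $S^\mu$ be the irreducible $\sym_m$-module, $\chi^\mu$ its character, and
$\zeta_\mu=\frac{\chi^\mu(1)}{m!}\sum_\sigma\chi^\mu(\sigma)\sigma$ its central
idempotent. We regard $\sym_m$ as a subgroup of $\sym_{m'}$ for $m\le m'$.

\subsection{Hsiao's monoid}
A $G$-composition of $n$ is a sequence $p=(a_1^{g_1},\dots,a_\ell^{g_\ell})$, where
the $a_i$ are positive integers with sum $n$ and $g_i\in G$. Cut $[n]$ into
consecutive intervals of lengths $a_i$. Let $X_p\in\C[G\wr\sym_n]$ be the sum of the
$G$-colored permutations that are increasing and of color $g_i$ on the $i$th
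interval, for every $i$. The $X_p$ form a basis of $\MR_n[G]$ \cite{MR,Hsiao}.

Write $q\ge p$ if $q$ is obtained by splitting the parts of $p$ into pieces that
keep their colors. Let $\deg(q/p)$ be the product, over the parts of $p$, of the
numbers of pieces. Define
\[
 \fr(p)=\sum_{q\ge p}\frac{(-1)^{\ell(q)-\ell(p)}}{\deg(q/p)}\,X_q ,
\]
where $\ell$ counts parts. We extend $X_p$ and $\fr(p)$ multilinearly to colors
in $\C G$.

Hsiao's LRBG $\Sigma_n[G]$ consists of the ordered set partitions of $[n]$ with
blocks colored by $G$. The product of $((B_i,g_i))_i$ and $((C_j,h_j))_j$ lists the
pairs $(B_i\cap C_j,h_jg_i)$ lexicographically, omitting empty blocks. The
$\J$-classes correspond to set partitions $X$. If $X$ has $\ell$ blocks, let
$\uu^\circ_X$ be the average of its $\ell!$ orderings, with trivial colors. Let
$\ee^\circ_X=\uu^\circ_X(1-\ee^\circ_{>X})$ be Saliola's idempotents. The \emph{type}
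of an element is the $G$-composition that records its block sizes and colors. We
use two known facts.
\begin{enumerate}
\item[(H1)] Sending the sum of the elements of type $p$ to $X_p$ defines an
anti-isomorphism $(\C\Sigma_n[G])^{\sym_n}\to\MR_n[G]$ \cite{Hsiao}.
\item[(H2)] This map sends $\sum_s s\,\ee^\circ_{X(s)}$ to $\fr(p)$, where $s$ runs
over the elements of type $p$ and $X(s)$ is the set partition underlying $s$
\cite[\S6.1]{BBS}.
\end{enumerate}

\subsection{Idempotents for Schur algebras}
Let $T$ be a semistandard tableau with entries $i_1\le\dots\le i_m$ in $[d]$, and
with content $\nu$. Let $\mu^j$ be the shape formed by the entries at most $j$. Put
\[
 c_T=\zeta_{\mu^1}\cdots\zeta_{\mu^d}=\sum_{\sigma\in\sym_m}c_T(\sigma)\,\sigma,
 \qquad T!=\nu_1!\cdots\nu_d! .
\]
Let $V=\C^d$, with basis $v_i$ and matrix units $E_{ij}$. The following is the
classical Gelfand--Tsetlin decomposition, in the coordinates that we need.

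\begin{lemma}\label{lem:GT}
As $T$ varies, the elements
\[
 F_T=\frac1{T!}\sum_{w,\sigma\in\sym_m}c_T(\sigma)\;
 w\cdot\bigl(E_{i_{\sigma(1)}i_1}\otimes\dots\otimes E_{i_{\sigma(m)}i_m}\bigr),
\]
where $w$ permutes the tensor factors, form a CSoPOI of
$(\End(V)^{\otimes m})^{\sym_m}=\End_{\sym_m}(V^{\otimes m})$.
\end{lemma}

\begin{proof}
Let $v_\nu=v_{i_1}\otimes\dots\otimes v_{i_m}$, and let $1_\nu$ be the average of its
stabilizer $\sym_\nu$. Then $V^{\otimes m}$ is the direct sum of the modules
$\C\sym_mv_\nu\cong\C\sym_m1_\nu$.

Consider the products $\zeta_{\mu^1}\cdots\zeta_{\mu^d}$ over all chains of shapes
with $|\mu^j|=\nu_1+\dots+\nu_j$. They are orthogonal idempotents with sum $1$, and
they commute with $\sym_\nu$. By the branching and Pieri rules, such a product
times $1_\nu$ is zero unless every $\mu^j/\mu^{j-1}$ is a horizontal strip. In that
case it has rank one on $S^{\mu^d}$ and kills the other irreducibles. Hence
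$\C\sym_mv_\nu=\bigoplus_T\C\sym_mc_Tv_\nu$, over the $T$ of content $\nu$, with
irreducible summands. The projection onto the summand for $T$ is
$wv_\nu\mapsto wc_Tv_\nu$.

Since $c_T(\sigma)=c_T(\sigma^{-1})$, the sum of the terms of $T!\,F_T$ with $w=1$
sends $v_\nu$ to $c_Tv_\nu$ and kills all other basis tensors. Summing over $w$
shows that $F_T$ is this projection.
\end{proof}

\subsection{The closed formula}
For each irreducible character $\chi$ of $G$, choose a matrix representation
$\rho_\chi$. The elements
$E^\chi_{ij}=\frac{\chi(1)}{|G|}\sum_g\rho_\chi(g^{-1})_{ji}\,g$ are matrix units
for $\C G$.

Consider tuples $\bT=(T_{a,\chi})$, indexed by integers $a\ge1$ and irreducible
characters $\chi$, such that $T_{a,\chi}$ is a semistandard tableau with entries in
$[\chi(1)]$ and $\sum a\,|T_{a,\chi}|=n$. Number the cells of $\bT$ by
$1,\dots,\ell$, one tableau at a time, and within each tableau in weakly increasing
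order of entries. Say that cell $j$ lies in $T_{a_j,\chi_j}$ and has entry $i_j$.
Let $c_\bT\in\Q\sym_\ell$ be the product of the $c_{T_{a,\chi}}$, each acting on its
own interval of cells, and let $\bT!=\prod T_{a,\chi}!$. For $\sigma$ preserving
these intervals, put $y^\sigma_j=E^{\chi_j}_{i_{\sigma(j)}\,i_j}$.

\begin{theorem}\label{thm:MR}
For any finite group $G$, the elements
\begin{equation}\label{eq:MR}
 \ff_\bT=\frac1{\ell!\;\bT!}\sum_{\sigma}c_\bT(\sigma)\sum_{w\in\sym_\ell}
 \fr\Bigl(a_{w(1)}^{\,y^\sigma_{w(1)}},\dots,a_{w(\ell)}^{\,y^\sigma_{w(\ell)}}\Bigr)
\end{equation}
form a CSoPOI of $\MR_n[G]$.
\end{theorem}

\begin{proof}
By Example~\ref{ex:inv}, the algebra $(\C\Sigma_n[G])^{\sym_n}$ is layered by the
partitions $\lambda$ of $n$. Let $\lambda$ have $\ell$ parts, of which $m_a$ equal
$a$.

\smallskip
\noindent\textbf{Local systems.} The $\J$-class of a set partition $X$ of type
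$\lambda$ is the direct product of $(G^{\rm op})^\ell$ with the left zero semigroup
of orderings of $X$. Forgetting the ordering maps the layer at $\lambda$ onto the
opposite of the algebra
\[
 D_\lambda=\bigl((\C G)^{\otimes\ell}\bigr)^{\prod_a\sym_{m_a}},
\]
with a kernel of square zero. For $c\in D_\lambda$, let $\tilde c_X$ be the tensor
product of $\uu^\circ_X$ with $c$. The map $c\mapsto\sum_X\tilde c_X$, summed over
the $X$ of type $\lambda$, is a multiplicative section. It sends $1$ to a right
identity of the layer, and it sends a CSoPOI of $D_\lambda$ to a local system.

Decomposing each factor $\C G$ into matrix algebras gives
\[
 D_\lambda\cong\prod\ \bigotimes_{a,\chi}
 \End_{\sym_{m_{a,\chi}}}\bigl((\C^{\chi(1)})^{\otimes m_{a,\chi}}\bigr).
\]
Here the product is over the ways of writing each $m_a$ as $\sum_\chi m_{a,\chi}$,
and a factor is embedded by summing over the cosets of $\prod\sym_{m_{a,\chi}}$ in
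$\prod\sym_{m_a}$. By Lemma~\ref{lem:GT}, a CSoPOI of $D_\lambda$ is formed by the
elements
\begin{equation}\label{eq:D}
 \frac1{\bT!}\sum_\sigma c_\bT(\sigma)\sum_{w\in\prod_a\sym_{m_a}}
 w\cdot(y^\sigma_1\otimes\dots\otimes y^\sigma_\ell),
\end{equation}
where $\bT$ runs over the tuples for which $a_1,\dots,a_\ell$ are the parts of
$\lambda$.

\smallskip
\noindent\textbf{The recursion.} By Theorem~\ref{thm:right}, the recursion
\eqref{eq:rec} turns these local systems into a CSoPOI. We claim that the idempotent
attached to $c$ is $\sum_X\tilde c_X\ee^\circ_X$. Summing over $c$ then gives
$\fa_\lambda=\sum_X\ee^\circ_X$, so by descending induction we may assume this for
all $\lambda'>\lambda$.

We have $\tilde c_X=\tilde c_X\uu^\circ_X$. Theorem~\ref{thm:right}(1), applied to
the band of trivially colored elements, therefore gives $\tilde c_X\ee^\circ_Y=0$
unless $Y\ge X$. Every $Y>X$ has type greater than $\lambda$. Hence
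$\tilde c_X(1-\fa_{>\lambda})=\tilde c_X\ee^\circ_X$, which proves the claim.

\smallskip
\noindent\textbf{Coefficients.} Take $c$ to be \eqref{eq:D}, and let $s$ have type
$(b_1^{g_1},\dots,b_\ell^{g_\ell})$. The coefficient of $s$ in $\sum_X\tilde c_X$ is
\[
 \frac1{\ell!\;\bT!}\sum_\sigma c_\bT(\sigma)
 \sum_{\substack{w\in\sym_\ell\\ a_{w(j)}=b_j\ \forall j}}\ \prod_j y^\sigma_{w(j)}(g_j),
\]
where $y(g)$ denotes the coefficient of $g$ in $y$. Now (H1) and (H2) give
\eqref{eq:MR}.
\end{proof}

If $G$ is abelian, each $T_{a,\chi}$ is a row of $1$s, and \eqref{eq:MR} reduces to
\cite[Theorem~1.2]{BBS}.

\begin{example}
The algebra $\MR_2[\sym_3]$ has $15$ idempotents $\ff_\bT$. Exactly one of them comes
from a tableau with two rows. In terms of the matrix units of the two-dimensional
representation, it is
\[
 \tfrac14\bigl(X_{(1^{E_{11}},1^{E_{22}})}+X_{(1^{E_{22}},1^{E_{11}})}
 -X_{(1^{E_{12}},1^{E_{21}})}-X_{(1^{E_{21}},1^{E_{12}})}\bigr).
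\]
\end{example}

\section{The Full Transformation Monoid}\label{sec:Tn}

Let $k=\Q$, and compose maps from right to left. The $\J$-classes of $\TT_n$ form a
chain $J_n<\dots<J_1$, where $J_r$ consists of the maps whose image has size $r$.

For a standard tableau $t$ of shape $\mu\vdash n$, let $Y_t\in\Q\sym_n$ be Young's
seminormal idempotent. The $Y_t$ form a CSoPOI of $\Q\sym_n$, and those of shape
$\mu$ sum to $\zeta_\mu$. The Jucys--Murphy element $\xi_i=\sum_{j<i}(j\ i)$
multiplies $Y_t$ by the content $\ct(b)=\text{column}-\text{row}$ of the cell $b$ of
$t$ that contains $i$ \cite{OV}.

\subsection{The closed formula}
Let $\lambda\vdash r$ with $1\le r\le n$, and let $\mu\vdash n$ be such that
$\mu/\lambda$ is a horizontal strip. Put
\[
 \gamma_{\lambda\mu}=\prod_{b\in\mu/\lambda}(r+\ct(b)).
\]
We call $(\lambda,\mu)$ \defn{admissible} if $\gamma_{\lambda\mu}\ne0$. Since $\mu$
has at most $r+1$ rows, the only inadmissible pair for a given $r$ is
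$\lambda=(1^r)$, $\mu=(n-r,1^r)$, and it occurs when $r<n$. For $f\in\TT_n$, put
$\omega(f)=\prod_{i\in\im f}(|f^{-1}(i)|-1)!$. Define
\[
 \kappa_\lambda=\frac{\chi^\lambda(1)}{r!}\sum_f\omega(f)\,
 \chi^\lambda(f|_{\im f})\,f,
 \qquad
 \uu_r=\sum_{\substack{(\lambda,\mu)\text{ admissible}\\ |\lambda|=r}}
 \frac{\zeta_\mu\kappa_\lambda}{\gamma_{\lambda\mu}},
\]
where $f$ runs over the elements of $J_r$ that permute their image. These elements
commute with $\sym_n$.

\begin{theorem}\label{thm:Tn}
Let $(\lambda,\mu)$ run over the admissible pairs, $t$ over the standard tableaux of
shape $\mu$, and put $r=|\lambda|$. The elements
\begin{equation}\label{eq:Tn}
 \ee_{\lambda,t}=\frac1{\gamma_{\lambda\mu}}\,
 (1-\uu_1)(1-\uu_2)\cdots(1-\uu_{r-1})\,Y_t\,\kappa_\lambda
\end{equation}
form a CSoPOI of $\Q\TT_n$.
\end{theorem}

The indexing agrees with Putcha's description of the simple modules \cite{Putcha},
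which we do not use.

\subsection{An eigenvalue computation}
Let $V_r$ be the span of the injections $[r]\to[n]$. The group $\sym_r$ acts on it
on the right. The monoid $\TT_n$ acts on the left by composition, with noninjective
composites set to zero. Let $V'_r$ be the span of the surjections $[n]\to[r]$.
Composition identifies the layer $\Q J_r$, as a left $\TT_n$-module, with
$V_r\otimes_{\Q\sym_r}V'_r$.

By the Pieri rule, $V_r$ is the direct sum of the spaces
$V_{\lambda\mu}=\zeta_\mu V_r\zeta_\lambda\cong S^\mu\otimes S^\lambda$, over the
horizontal strips $\mu/\lambda$ with $|\lambda|=r$. These are absolutely irreducible
and pairwise nonisomorphic under $\sym_n\times\sym_r$.

\begin{lemma}\label{lem:eigen}
The element $\kappa_\lambda$ lies in $V_r\zeta_\lambda\otimes V'_r$. It acts on
$V_{\lambda\mu}$ by the scalar $\gamma_{\lambda\mu}$, and kills $V_{\lambda'\mu}$ for
$\lambda'\ne\lambda$.
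\end{lemma}

\begin{proof}
Factor each idempotent $\varepsilon\in J_r$ as $\iota_\varepsilon p_\varepsilon$, with
$p_\varepsilon\iota_\varepsilon$ the identity of $[r]$. Then
$\kappa_\lambda=\sum_\varepsilon\omega(\varepsilon)\,\iota_\varepsilon\zeta_\lambda p_\varepsilon$.
This gives the first claim. It also shows that $\kappa_\lambda v=\kappa v\zeta_\lambda$
for $v\in V_r$, where $\kappa=\sum_\varepsilon\omega(\varepsilon)\varepsilon$. Since
$\kappa$ commutes with both group actions, it acts on $V_{\lambda\mu}$ by a scalar.

Let $\iota_0\colon[r]\to[n]$ be the inclusion. Call an injection $\iota$
\emph{special} if for each $i$ either $\iota(i)=i$ or $\iota(i)>r$, and let
$j(\iota)$ count the $i$ of the second kind. We claim that
\begin{equation}\label{eq:JM}
 \kappa\,\iota_0=\sum_{\iota\text{ special}}\frac{(n-1)!}{(r+j(\iota)-1)!}\,\iota
 =(r+\xi_n)\cdots(r+\xi_{r+1})\,\iota_0 .
\end{equation}

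The equation $\varepsilon\iota_0=\iota$ says that $\varepsilon$ agrees with $\iota$ on
$[r]$ and retracts $[n]$ onto $\im\iota$. This is possible exactly when $\iota$ is
special. It prescribes $\varepsilon$ on $r+j$ points, where $j=j(\iota)$, with fibers
of size at most $2$ and hence with weight $1$. Add the other points one at a time.
Adding a point to a fiber of size $m$ multiplies the weight by $m$. So each step
multiplies the total weight by the number of points already placed. The total is
$(r+j)\cdots(n-1)$, which proves the first equality.

We prove the second by induction on $n$, the case $n=r$ being trivial. Write
$c(j)=(n-2)!/(r+j-1)!$ for the coefficients at stage $n-1$, and apply $r+\xi_n$. Only
special injections arise. If $n\notin\im\iota$, then $\iota$ receives the coefficient
$(r+(n-1-r))\,c(j)=(n-1)c(j)$. If $\iota(i)=n$, then $\iota$ arises from the
injection with value $i$ at $i$, and from $n-r-j$ injections with an unused value
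greater than $r$ at $i$. Its coefficient is $c(j-1)+(n-r-j)\,c(j)=(n-1)c(j)$. This
proves \eqref{eq:JM}.

The vector $\zeta_\mu\zeta_\lambda\iota_0=\zeta_\mu\iota_0\zeta_\lambda\in V_{\lambda\mu}$
is nonzero, because $\iota_0$ generates $V_r$ under $\sym_n$. The element
$\zeta_\mu\zeta_\lambda$ is the sum of the $Y_t$ of shape $\mu$ in which
$r+1,\dots,n$ fill $\mu/\lambda$. By \eqref{eq:JM}, $\kappa$ therefore multiplies
this vector by $\gamma_{\lambda\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Tn}]
Put $\uu_{\lambda,t}=\gamma_{\lambda\mu}^{-1}Y_t\kappa_\lambda$ and
$\uu_{\lambda\mu}=\sum_t\uu_{\lambda,t}$. By Lemma~\ref{lem:eigen}, $\uu_{\lambda,t}$
lies in $Y_tV_r\zeta_\lambda\otimes V'_r$ and acts on $V_r$ as the projection
$v\mapsto Y_tv\zeta_\lambda$. So the $\uu_{\lambda,t}$ with $|\lambda|=r$ are nonzero
orthogonal idempotents of the layer $\Q J_r$.

Let $z=\zeta_{(n-r,1^r)}$ if $r<n$, and $z=0$ if $r=n$. Then $\uu_r$ acts on $V_r$ as
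$1-z$. A map $f\in J_r$ is fixed under right multiplication by the Young subgroup of
its $r$ fibers. That subgroup has no invariants in $S^\mu$ when $\mu$ has $r+1$
rows. Hence
\begin{equation}\label{eq:z}
 \uu_r\circ b=(1-z)b\quad\text{and}\quad bz=0\qquad\text{for all }b\in\Q J_r .
\end{equation}

\noindent\textbf{Primitive modulo the radical.} By \eqref{eq:z},
$b'\circ\uu_r\circ b=b'\circ b$ for all $b,b'$ in the layer, so
$\pi_{J_r}(\uu_r)=1$. Every simple module with apex $J_r$ is a composition factor of
the layer, and hence of
$\Delta=\bigoplus_{\lambda'\vdash r}V_r\otimes_{\Q\sym_r}S^{\lambda'}$. On $\Delta$,
the element $\uu_{\lambda,t}$ is an idempotent of rank one. So its image under
$\pi_{J_r}$, which is nonzero by Lemma~\ref{lem:apex}(1), is primitive. Thus the
$\uu_{\lambda,t}$ form local systems.

The classes form a chain, so the mirror image of \eqref{eq:rec} produces exactly the
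elements \eqref{eq:Tn}. By Theorem~\ref{thm:formula}, their images modulo the radical
form a CSoPOI.

\smallskip
\noindent\textbf{Idempotent, orthogonal and complete.} Let $C$ be the centralizer of
$\sym_n$ in $\Q\TT_n$. By Example~\ref{ex:inv}, it is layered, with layers
$C_r=C\cap\Q J_r$. For $b\in C_r$ we have $zb=bz=0$. So $\uu_r$ is a left identity of
$C_r$, by \eqref{eq:z}.

An element of $C_r$ acts by a scalar on each $V_{\lambda\mu}$, and by zero on the
inadmissible one. The scalars for the admissible pairs define a homomorphism from
$C_r$ to a product of copies of $\Q$. Its kernel has square zero, and it sends the
$\uu_{\lambda\mu}$ to the standard basis. So the $\uu_{\lambda\mu}$ form a local
system of $C_r$. By the mirror image of Theorem~\ref{thm:right}, the elements
\[
 \fa_{\lambda\mu}=(1-\uu_1)\cdots(1-\uu_{r-1})\,\uu_{\lambda\mu}
\]
are orthogonal idempotents with sum $1$. They commute with the $Y_t$, and
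$\zeta_\mu\fa_{\lambda\mu}=\fa_{\lambda\mu}$. Hence the elements
$\ee_{\lambda,t}=Y_t\fa_{\lambda\mu}$ are also orthogonal idempotents with sum $1$.
They are primitive by the previous step.
\end{proof}

\begin{example}
Let $n=2$, with transposition $s$ and constant maps $c_1,c_2$. The three idempotents
are $\frac12(c_1+c_2)$, $\frac12(1+s-c_1-c_2)$ and $\frac12(1-s)$.
\end{example}

\end{document}
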